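# Explicit maximally recoverable grid codes and higher-order MDS codes over fields of near-optimal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $\ell$ and every fixed characteristic, we construct $[n,k]$ MDS($\ell$) codes over fields of size $n^{O(\min(k,n-k))}$ in deterministic polynomial time. The best explicit constructions for general $\ell$ had field size doubly exponential in $k$, and no polynomial-time construction for all $k$ was known even for $\ell=3$. For $\ell\ge3$ and $2\le\min(k,n-k)\le n^{1-\varepsilon}$, our field size is optimal up to a constant factor in the exponent. We also construct maximally recoverable codes for every grid topology with a fixed number of rows, with any numbers of column, row and global parities. A third application covers every topology with a fixed number of arbitrarily overlapping repair groups.

## 1. Introduction

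A code is *maximally recoverable* (MR) for a layout of parity checks if it corrects every erasure pattern that some code with that layout corrects. Throughout, we fix a prime $p$, and all fields have characteristic $p$.

Good explicit MR codes are known when repair groups are disjoint. Availability requires overlapping groups, and there much less is known. Martínez-Peñas and Lalitha [ML] consider groups that share $t$ symbols, and obtain MR codes when $t=1$.

The basic layout in which *every* symbol has two repair groups is the grid topology $T_{m\times n}(a,b,h)$ of Gopalan et al. [GHK+]. Its codes are the subcodes of codimension at most $h$ in a product $C_{\rm col}\otimes C_{\rm row}$ of an $[m,m-a]$ code and an $[n,n-b]$ code. See [BG] for a survey.

For a generator matrix $G$ and $A\subseteq[n]$, let $G_A$ be the span of the columns indexed by $A$. The code is **MDS($\ell$)** if every dimension $\dim(G_{A_1}\cap\dots\cap G_{A_\ell})$ is the same as for a matrix of indeterminates. Two equivalences explain the interest of this notion.

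- A code is MDS($\ell$) exactly when its product with the $[\ell,\ell-1]$ parity code is MR [BGM1].
- A code is MDS($\ell$) exactly when its dual attains the generalized Singleton bound for average-radius list decoding at all list sizes below $\ell$ [BGM2].

### Previous results

Write $k^*=\min(k,n-k)$.

| Codes | Field size | Explicit? | Source |
|---|---|---|---|
| MDS(3), lower bound | $\binom{n-2}{k-1}-1$ | | [BDG1] |
| MDS($\ell$) | $n^{O(\ell k^*)}$ | no | [KMG, BGM1, BGM2] |
| MDS(3) | $2^{k^n}$, then $n^{k^{O(k)}}$ | yes | [ST], [Ro] |
| MDS($\ell$) | $n^{(\ell k)^{O(\ell k)}}$ | yes | [BDG1] |
| MDS(3) | $(nk)^{\text{quasipoly}(nk)}$ | quasipolynomial time | [CGG+] |
| **MDS($\ell$)** | $O_{\ell,p}(n)^{2^{O(\ell)}k^*}$ | **polynomial time** | **this paper** |

Better bounds are known for MDS(3) codes with $k\le5$ [BDG1, FNS]. For grids with $a=b=1$ and constant $m,h$, explicit MR codes over polynomial-size fields are given in [BDG2]. Holzbaur et al. [HPYW] reduce the description of the correctable grid patterns to the case $h=0$.

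Brakensiek, Dhar and Gopi [BDG1] ask for explicit MDS($\ell$) codes over fields of size $O_{\ell,k}(n^{(\ell-1)k})$. We obtain this with $2^{O(\ell)}$ in place of $\ell-1$.

### New results

In our theorems, *explicit* means that the field and a generator matrix are computed in deterministic polynomial time when $p$ and $\ell$ (or $m$) are fixed. All other parameters may grow.

**Theorem A.** For all $1\le k<n$ there is an explicit $[n,k]$ code $C$, over a field of size $O_{\ell,p}(n)^{2^{O(\ell)}\min(k,n-k)}$, such that $C$ and $C^\perp$ are MDS($\ell$).

By [BGM2], for $1\le L<\ell$, any $L+1$ distinct codewords of $C$ therefore have total Hamming distance greater than $L(n-k)$ from any word.

**Theorem B.** For all $1\le a<m$, $1\le b<n$ and $0\le h\le(m-a)(n-b)$, there is an explicit MR code for $T_{m\times n}(a,b,h)$ over a field of size
$$O_{m,p}(n)^{2^{O(m)}\min(b+h,\;n-b)}.$$

For $h=0$ and $m-a\ge2$, the field size must be at least $\binom{n-2}{b-1}-1$ [BDG1]. Theorem B does not need a combinatorial description of the correctable patterns, which is an open problem in general [BG].

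**Theorem C.** Let $R_1,\dots,R_m$ be any sets with union $[n]$. Consider the layout with $a_j$ checks supported on $R_j$, where $1\le\rho=\sum_j a_j\le n$. It has an explicit MR code over a field of size $O_{m,p}(n)^{2^{O(m)}\rho}$.

This gives MR codes in the model of [ML] for every $t$, when the number of repair groups is fixed.

All three results follow from one construction. A **profile** of height $d$ over a field $F$ is a tuple $V=(V_1,\dots,V_n)$ of subspaces of $F^d$. Its **types** are the distinct subspaces among the $V_i$. For a code $C$ over an extension of $F$, put
$$S(C,V)=\{d\times n\text{ matrices }M:\ \text{every row lies in }C,\ \text{and column }M_i\in V_i\text{ for all }i\}.$$
Scalars are extended as needed. Call $C$ **$m$-generic over $F$** if
$$\dim S(C,V)\le\dim S(C',V)$$
for every profile $V$ over $F$ of height at most $m$ with at most $2^m$ types, and every code $C'$ of the same length and dimension over any extension of $F$.

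**Theorem D.** There are integers $c=2^{O(m)}$ and $\nu=2^{2^{O(m)}}$ with the following property. Let $1\le k<n$, and let $q\ge\max(n+c,\,p^\nu)$ be a power of $p$. Then there is an explicit $[n,k]$ code that is $m$-generic over $\mathbb F_q$ and is defined over an extension of $\mathbb F_q$ of degree at most $c\min(k,n-k)$.

The constants are large, and the codes are not claimed to be Reed–Solomon codes. At constant rate, the field size is $2^{O(n\log n)}$, while the lower bound is $2^{\Omega(n)}$.

### Method and credit

Section 3 builds a polynomial code that is nearly invariant under two operations: multiplication by the variable, and a twisted Frobenius map. This forces $\dim S(C,V)$ to be within an *additive constant* of its minimum. Sections 4 and 5 remove that constant using a bounded number of extra coordinates.

Profiles and the potential $\Phi$ below come from work on local properties of random linear codes [LMS, BCDZ]. In [BCDZ], folded Reed–Solomon codes match these properties up to a small loss in rate. Those codes are not linear over their alphabet, and maximal recoverability allows no loss.

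The argument of Section 3 is in the spirit of Shidlovsky's lemma in transcendence theory, folded Wronskians [GK], and linearized Reed–Solomon codes [MP]. Section 5 is a linear-algebraic analogue of the absorbing method of Rödl, Ruciński and Szemerédi. Lemma 5 is a standard argument in the style of Heintz and Schnorr [HS].

## 2. Tightness and duality

None of the dimensions considered here changes under field extension. We pass to common extensions without comment.

Let $C$ be an $[n,k]$ code and $V$ a profile of height $d$. Write $C^d$ for the space of $d\times n$ matrices with rows in $C$. Put
$$\chi=\sum_i\dim V_i-d(n-k),$$
and call $V$ **square** if $\chi=0$. Let $V^\perp=(V_i^\perp)_i$. The space $S(C^\perp,V^\perp)$ is the orthogonal complement of $C^d+\bigoplus_iV_i$. Hence
$$\dim S(C^\perp,V^\perp)=\dim S(C,V)-\chi.\tag{1}$$
In particular, the dual of an $m$-generic code is $m$-generic.

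For a subspace $U$ of $d$-space over any extension field, define
$$\Phi(C,V,U)=k\dim U-\sum_i\dim\big((U+V_i)/V_i\big).$$
The matrices in $C^d$ with all columns in $U$ form a space of dimension $k\dim U$. Requiring $M_i\in V_i$ imposes $\dim((U+V_i)/V_i)$ equations on it. Therefore
$$\dim S(C,V)\ \ge\ \dim\{M\in S(C,V):\text{all }M_i\in U\}\ \ge\ \Phi(C,V,U).\tag{2}$$

Call $(C,V)$ **tight**, with **witness** $U$, if $\dim S(C,V)=\Phi(C,V,U)$. By (2), all columns of all matrices in $S(C,V)$ then lie in $U$.

We have $\dim((U^\perp+V_i^\perp)/V_i^\perp)=\dim V_i-\dim U+\dim((U+V_i)/V_i)$. Summing over $i$ gives
$$\Phi(C^\perp,V^\perp,U^\perp)=\Phi(C,V,U)-\chi.$$
By (1), $(C,V)$ is tight if and only if $(C^\perp,V^\perp)$ is tight.

## 3. An almost tight code

Let $F=\mathbb F_q$. Fix positive integers $H$ and $T$, and put
$$s=T(H+1),\qquad \eta=s^2H.$$
A profile over $F$ is **admissible** if it has height at most $H$ and at most $T$ types. A code $B$ is **almost tight** if, for every admissible $V$, there is a code $B^+\supseteq B$ with $\dim B^+\le\dim B+\eta$ such that $(B^+,V)$ is tight.

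If $B$ is almost tight, $V$ is admissible of height $d$, and $B'$ has the same length and dimension as $B$, then
$$\dim S(B,V)\le\Phi(B^+,V,U)\le\Phi(B',V,U)+d\eta\le\dim S(B',V)+d\eta.\tag{3}$$
Here $U$ is a witness for $(B^+,V)$.

**Proposition 1.** Let $N\le q$, and let $k'$ be a multiple of $s$ with $\eta\le k'\le N-2\eta$. There is an explicit $[N,k']$ code $B$, over the extension of $F$ of degree $sH(k'+2\eta)$, such that both $B$ and $B^\perp$ are almost tight.

### Construction

Put $\lambda=H(k'+2\eta)$. Let $K=F(\theta)$ have degree $s\lambda$ over $F$. The conjugates $\theta_j=\theta^{q^j}$, for $j\in\mathbb Z/s\lambda$, are distinct and lie outside $F$. Choose distinct $u_1,\dots,u_N\in F$, and put
$$G_l(z)=\prod_{j=0}^{l\lambda-1}(z-\theta_j)\qquad(0\le l<s).$$
For a tuple $f=(f_0,\dots,f_{s-1})$ of polynomials over $K$, define
$$\operatorname{ev}_i(f)=\sum_{l=0}^{s-1}G_l(u_i)f_l(u_i).$$
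Let $B_\kappa\subseteq K^N$ consist of the words $(\operatorname{ev}_i f)_i$ with all $\deg f_l<\kappa$. The code of Proposition 1 is $B=B_{k'/s}$.

The same formula defines $\operatorname{ev}_i(f)\in K^d$ when each $f_l$ lies in $K[z]^d$. Given a profile $V$ of height $d$, put
$$\mathcal S_\kappa=\{f\in(K[z]^d)^s:\ \deg f<\kappa,\ \ \operatorname{ev}_i(f)\in V_i\text{ for all }i\}.$$

**Lemma 2.** Let $V$ be admissible of height $d$. For all but at most $sd$ integers $\kappa\in[0,\lambda/(sH)]$, there is a subspace $U\subseteq K(z)^d$ with
$$\dim\mathcal S_\kappa\le s\kappa\dim U-\sum_i\dim\big((U+V_i)/V_i\big).$$

*Proof.* **Step 1: an invariant subspace.** Let $\psi$ be the automorphism of $K(z)$ that fixes $z$ and raises elements of $K$ to the power $q$. Define a semilinear operator on $(K(z)^d)^s$ by
$$(\Psi f)_l=(z-\theta_{l\lambda})\,\psi(f_l).$$
Since $(z-\theta_0)\psi(G_l)=(z-\theta_{l\lambda})G_l$ and $u_i\in F$, we have
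$$\operatorname{ev}_i(\Psi f)=(u_i-\theta_0)\,\psi(\operatorname{ev}_if).$$
Each $V_i$ is defined over $F$, so $\Psi\mathcal S_\kappa\subseteq\mathcal S_{\kappa+1}$. Also $z\mathcal S_\kappa\subseteq\mathcal S_{\kappa+1}$.

Let $\Lambda_\kappa\subseteq K^{sd}$ be the space of coefficients of $z^{\kappa-1}$ in elements of $\mathcal S_\kappa$. Multiplication by $z$ shows that $\Lambda_\kappa\subseteq\Lambda_{\kappa+1}$. This inclusion is strict for at most $sd$ values of $\kappa$. Fix any other $\kappa\le\lambda/(sH)$. Then
$$\mathcal S_{\kappa+1}=\mathcal S_\kappa+z\mathcal S_\kappa.$$
Hence the $K(z)$-span $\mathcal W$ of $\mathcal S_\kappa$ is invariant under $\Psi$. Let $r=\dim_{K(z)}\mathcal W$. If $r=0$, take $U=0$. Assume from now on that $r\ge1$.

**Step 2: $\mathcal W$ splits.** We claim that $\mathcal W=\bigoplus_l\mathcal W_l$, where $\mathcal W_l$ lies in the $l$-th block $K(z)^d$.

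Let $w$ be a vector in the reduced row echelon basis of $\mathcal W$, with its pivot in block $l$. By Cramer's rule, each entry of $w$ is a ratio of polynomials of degree at most
$$r(\kappa-1)<sd\kappa\le\lambda.$$
Since $\Psi w\in\mathcal W$, comparing pivot coordinates gives $\Psi w=(z-\theta_{l\lambda})w$.

Suppose that $w$ has a nonzero entry $x$ in a block $l'\ne l$. Then
$$(z-\theta_{l'\lambda})\,\psi(x)=(z-\theta_{l\lambda})\,x.$$
Let $o_j$ be the order of $x$ at $\theta_j$. The order of $\psi(x)$ at $\theta_j$ is $o_{j-1}$, so
$$o_j-o_{j-1}=\mathbf 1[j=l'\lambda]-\mathbf 1[j=l\lambda].$$
Thus $o_j$ takes two different constant values on two arcs of $\mathbb Z/s\lambda$. Each arc has at least $\lambda$ points, and one of the two values is nonzero. So $x$ has at least $\lambda$ zeros or at least $\lambda$ poles, contradicting the degree bound. This proves the claim.

**Step 3: a dimension count.** Choose a basis of $\mathcal W$ inside $\mathcal S_\kappa$ with least total degree. Its leading coefficient vectors are independent, since a dependence would let us lower one degree. Multiplying these basis vectors by powers of $z$ gives
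$$\dim(\mathcal S_j\cap\mathcal W)\ge\dim\mathcal S_\kappa+r(j-\kappa)\qquad(j\ge\kappa).\tag{4}$$

For each $l$, choose a polynomial basis of $\mathcal W_l$ with least total degree, and call that degree $e_l$. We use three standard properties of such a *minimal basis* [Fo]:

- it is a $K[z]$-basis of $\mathcal W_l\cap K[z]^d$;
- its leading coefficient vectors are independent;
- its values at any $u\in K$ are independent.

Write $\mathcal W_l(u)$ for the span of these values. For large $j$, the polynomial vectors of degree less than $j$ in $\mathcal W_l$ form a space of dimension $j\dim\mathcal W_l-e_l$. By interpolation, their values at $u_1,\dots,u_N$ can be prescribed arbitrarily in $\prod_i\mathcal W_l(u_i)$. Put
$$\rho_i=\dim\Big(\big(V_i+\textstyle\sum_l\mathcal W_l(u_i)\big)/V_i\Big).$$
Every $G_l(u_i)$ is nonzero, so Step 2 gives, for large $j$,
$$\dim(\mathcal S_j\cap\mathcal W)=rj-\sum_le_l-\sum_i\rho_i.$$
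Together with (4), this yields
$$\dim\mathcal S_\kappa\le r\kappa-\sum_le_l-\sum_i\rho_i.\tag{5}$$

**Step 4: comparison with one subspace.** Regard all the $\mathcal W_l$ as subspaces of the same $K(z)^d$. Put
$$U=\sum_l\mathcal W_l,\qquad t=\dim U,\qquad \bar\rho_i=\dim\big((U+V_i)/V_i\big).$$
Let $g_1,\dots,g_t$ be any basis of $U$ made of polynomial vectors, each lying in some $\mathcal W_l$. Let $\Delta$ be its total degree. We claim that
$$\sum_i(\bar\rho_i-\rho_i)\le T\Delta.\tag{6}$$

Fix one type, and let $\Pi$ be a constant matrix with that type as its kernel. The matrix $\Pi\,(g_1\cdots g_t)$ has rank $\bar\rho$, the common value of $\bar\rho_i$ on this type. Choose a nonzero $\bar\rho\times\bar\rho$ minor. It has degree at most $\Delta$. At each $u_i$ of this type the matrix has rank at most $\rho_i$, so the minor vanishes there to order at least $\bar\rho_i-\rho_i$. Each type therefore contributes at most $\Delta$, which proves (6).

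By (5) and (6), it remains to choose the basis so that
$$r\kappa-\sum_le_l+T\Delta\le st\kappa.\tag{7}$$

Suppose first that at least $T$ of the spaces $\mathcal W_l$ equal $U$. Use a minimal basis of $U$. Then $T\Delta\le\sum_le_l$ and $r\le st$, which gives (7).

Otherwise, at least $s-T\ge Td$ of the spaces have dimension at most $t-1$, so $r\le st-Td$. Choose the $g_j$ among the components of elements of $\mathcal S_\kappa$. Then $\Delta\le d\kappa$, which again gives (7). ∎

*Proof of Proposition 1.* Put $\kappa_0=k'/s$. Then $\kappa_0\ge sH$ and
$$\lambda/(sH)=\kappa_0+2sH\le N/s.$$

First apply Lemma 2 with $d=1$ and all $V_i=0$. Here $\mathcal S_\kappa$ is the kernel of evaluation, and the bound in the lemma is $0$ or $s\kappa-N\le0$. So the kernel is zero for some $\kappa\in[\kappa_0+sH,\ \kappa_0+2sH]$, and hence for all smaller $\kappa$.

For $\kappa\le\kappa_0+sH$ we thus have $\dim B_\kappa=s\kappa$ and $\mathcal S_\kappa\cong S(B_\kappa,V)$ for every $V$. If $V$ is admissible, Lemma 2 and (2) show that $(B_\kappa,V)$ is tight for all but at most $sH$ of these $\kappa$.

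There is therefore a tight index in $[\kappa_0,\kappa_0+sH]$, so $B$ is almost tight. There is also one in $[\kappa_0-sH,\kappa_0]$. Tightness is preserved by duality, so $B^\perp$ is almost tight. ∎

## 4. Three lemmas

The first lemma says that a few unconstrained coordinates detect every linear combination of the rows of solutions. Let $\operatorname{Row}(B,V)$ be the span of all rows of all matrices in $S(B,V)$.

**Lemma 3 (detection).** Let $B$ be almost tight. Let $V$ be a profile over $F$ of height $d$, with $d^2\le H$ and at most $T-1$ types. Suppose that $V_i=F^d$ for all $i\in P$, where
$$|P|>d\big(\dim S(B,V)+d\eta\big).$$
Then restriction to $P$ is injective on $\operatorname{Row}(B,V)$.

*Proof.* Let $c\in\operatorname{Row}(B,V)$ vanish on $P$. Write
$$c=\sum_{j=1}^d\big(\text{row $j$ of }M^{(j)}\big),\qquad M^{(j)}\in S(B,V).$$
Stack the $M^{(j)}$ into a matrix $M$ with $d^2$ rows. There is a fixed hyperplane $\mathcal H\subset F^{d^2}$ such that $c_i=0$ exactly when $M_i\in\mathcal H$.

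Define an admissible profile $V'$ by $V_i'=\mathcal H$ for $i\in P$, and $V_i'=V_i^{\oplus d}$ otherwise. Then $M\in S(B,V')$. Choose $B^+\supseteq B$ as in the definition of almost tightness for $V'$, with witness $U$. If $U\not\subseteq\mathcal H$, then
$$
\begin{aligned}
0\le\Phi(B^+,V',U)&=\Phi(B^+,V^{\oplus d},U)-|P|\\
&\le d\dim S(B^+,V)-|P|\\
&\le d\big(\dim S(B,V)+d\eta\big)-|P|<0.
\end{aligned}
$$
So $U\subseteq\mathcal H$. Every column of $M$ lies in $U$, and hence $c=0$. ∎

For subspaces $L_1,\dots,L_n\subseteq\Omega^d$ over any field $\Omega$, and a $k\times n$ matrix $X$ with columns $x_i$, define
$$\Gamma_X:\bigoplus_iL_i\longrightarrow\Omega^{d\times k},\qquad w\longmapsto wX^\top=\sum_iw_i\otimes x_i.$$
Here $w$ is viewed as a $d\times n$ matrix. If $L_i=V_i^\perp$, the annihilator of the image is
$$\{y\in\Omega^{d\times k}:\ yx_i\in V_i\text{ for all }i\}.\tag{8}$$
When $X$ is a generator matrix of $C$, the map $y\mapsto yX$ identifies this space with $S(C,V)$.

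**Lemma 4 (repair).** Suppose that $\sum_i\dim L_i=dk$ and that $\Gamma_{X'}$ is invertible for some $X'$. If $\Gamma_X$ has corank $e$, then it can be made invertible by changing at most $de$ columns of $X$, over an extension field.

*Proof.* Take $\Omega$ to contain the entries of $X$ and $X'$. Work over $\Omega((\epsilon))$, and put $E=X'-X$. The determinant of $\Gamma_{X+\epsilon E}$ is a polynomial in $\epsilon$ that is nonzero at $\epsilon=1$. So this map is invertible.

Let $\pi$ be a projection onto the image of $\Gamma_X$, defined over $\Omega$. For any matrix $E'$ over $\Omega[[\epsilon]]$, the map $\pi\Gamma_{X+\epsilon E'}$ is onto that image, because it is onto modulo $\epsilon$. Its kernel $\mathcal K(E')$ therefore has dimension exactly $e$.

The rows of the matrices in $\mathcal K(E)$ span a space $\mathcal R$ of dimension at most $de$. In a basis matrix of $\mathcal R$, choose a maximal minor of least valuation, on a column set $J$. Normalize the basis to be the identity on $J$. By Cramer's rule, the resulting matrix $A$ has entries in $\Omega[[\epsilon]]$. Every $v\in\mathcal R$ satisfies $v=v_JA$.

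Let $E'$ equal $EA^\top$ on the columns $J$, and zero elsewhere. Then $vE'^\top=vE^\top$ for all $v\in\mathcal R$. So $\Gamma_{X+\epsilon E'}$ and $\Gamma_{X+\epsilon E}$ agree on $\mathcal K(E)$. This gives $\mathcal K(E)\subseteq\mathcal K(E')$, and equality holds by dimension.

A kernel vector of $\Gamma_{X+\epsilon E'}$ thus lies in $\mathcal K(E)$. It is then killed by $\Gamma_{X+\epsilon E}$, so it is zero. ∎

The last lemma will be used only with parameters that are independent of $n$ and $k$.

**Lemma 5 (hitting small determinants).** For positive integers $w$ and $\sigma$, put
$$\tau=(w+1)\sigma^2+1,\qquad\beta=(2\sigma)^\tau+1.$$
Let $\omega\in\overline{\mathbb F}_p$ have degree at least $\beta^{w\tau}$ over $\mathbb F_p$. Arrange the elements $\omega^{\beta^j}$, for $0\le j<w\tau$, into $\tau$ points with $w$ coordinates each. Then every nonzero polynomial
$$f_A(y)=\det(A_0+y_1A_1+\dots+y_wA_w),\qquad A_i\in\overline{\mathbb F}_p^{\,\sigma\times\sigma},$$
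is nonzero at one of these points.

*Proof.* Define the degree of an affine variety as the sum of the degrees of its irreducible components. We use three facts from [He]. Degree is submultiplicative under intersection. It does not increase on taking the closure of a linear image. A variety of degree $\delta$ is cut out by polynomials of degree at most $\delta$.

Consider the variety of tuples $(A,y^{(1)},\dots,y^{(\tau)})$ with $f_A(y^{(j)})=0$ for all $j$. Its degree is at most $(2\sigma)^\tau$. Discard the components on which $f_A$ is always the zero polynomial. There are $\tau-1$ parameters in $A$, so the remaining components have dimension at most
$$(\tau-1)+\tau(w-1)<w\tau.$$

Their projection to the $y$-coordinates therefore lies in the zero set of a nonzero polynomial of degree less than $\beta$. The projection is Frobenius-invariant, so this polynomial can be chosen over $\mathbb F_p$. Substituting $x^{\beta^j}$ for its $j$-th variable gives a nonzero polynomial in $\mathbb F_p[x]$ of degree less than $\beta^{w\tau}$. It does not vanish at $\omega$, so our tuple of points lies outside the projection. ∎

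## 5. Proof of Theorem D

By duality, it suffices to achieve extension degree at most $ck$.

### Reduction to square profiles

Call a profile $V$ over $F$ a **test** if:

- it has height at most $m$ and at most $4^m$ types;
- it is square for $[n,k]$ codes;
- $S(C',V)=0$ for some $[n,k]$ code $C'$.

*An $[n,k]$ code $C$ with $S(C,V)=0$ for every test $V$ is $m$-generic.*

To see this, let $V$ have height $d\le m$ and at most $2^m$ types. Let $C'$ be any $[n,k]$ code. Write $x_i$ and $x_i'$ for the generator columns of $C$ and $C'$. For each type, fix a basis $\mathcal B_i$ of $F^d$ that contains a basis of $V_i^\perp$.

Choose a maximal independent family among the tensors $v\otimes x_i'$ with $v\in\mathcal B_i\cap V_i^\perp$. Extend it to a basis of the whole $dk$-dimensional space, using tensors $v\otimes x_i'$ with $v\in\mathcal B_i$. The annihilators of the sets of vectors $v$ chosen at each $i$ form a test.

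By (8), the same pairs $(v,i)$ give a basis when $x_i'$ is replaced by $x_i$. Hence
$$\dim\sum_iV_i^\perp\otimes x_i\ \ge\ \dim\sum_iV_i^\perp\otimes x_i',$$
which says that $\dim S(C,V)\le\dim S(C',V)$.

### The code

Use Section 3 with $H=m^2$ and $T=4^m+3$. Add disjoint coordinate sets $P$ and $Q$ to $[n]$, with
$$|P|=4m^4\eta,\qquad 7m^6\eta\le|Q|<7m^6\eta+s,\qquad s\mid k+|Q|.$$
Let $B$ be the code over $K$ given by Proposition 1, with length $n+|P|+|Q|$ and dimension $k+|Q|$. For a $P\times Q$ matrix $Y$, define
$$C(Y)=\{c_{[n]}:\ c\in B,\ \ c_Q+c_PY=0\}.$$

**Proposition 6.** For every test $V$, of height $d$, there is a matrix $Y$ over an extension of $K$ for which the system
$$M\in B^d,\qquad M_i\in V_i\quad(i\in[n]),\qquad M_Q+M_PY=0\tag{9}$$
has only the zero solution.

*Proof.* Extend $V$ to a profile $\widetilde V$ by putting $F^d$ on $P$ and $0$ on $Q$. This profile is square for $B$.

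Choose $C'$ with $S(C',V)=0$. Let $B'$ be the direct sum of $C'$, the zero code on $P$, and the full code on $Q$. Then $\dim B'=\dim B$ and $S(B',\widetilde V)=0$. By (3),
$$e:=\dim S(B,\widetilde V)\le d\eta.$$

**Step 1: repair a few columns.** Let $X$ be a generator matrix of $B$, and put $I=[n]\cup Q$. Apply Lemma 4 with $L_i=\widetilde V_i^\perp$. It gives new columns $x_i''$ such that
$$yx_i''\in\widetilde V_i\ \text{ for all }i\in I\quad\Longrightarrow\quad y=0.\tag{10}$$
These equal $x_i$ outside a set $J$ with $|J|\le d^2\eta$. We may take $J\subseteq I$, because the coordinates in $P$ are unconstrained.

**Step 2: express the repair using $P$.** Obtain $V^J$ from $\widetilde V$ by putting $F^d$ on $J$. Then
$$\dim S(B,V^J)\le e+d|J|\le d\eta+d^3\eta.$$
Since $d(2d\eta+d^3\eta)<|P|$, Lemma 3 shows that restriction to $P$ is injective on $\operatorname{Row}(B,V^J)$.

On this space, the linear functional $c=yX\mapsto y(x_i''-x_i)$ can therefore be written as $c\mapsto c_Pz_i$. Take $z_i=0$ for $i\notin J$, and let $Z$ be the $P\times I$ matrix with columns $z_i$. Consider the system
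$$M\in B^d,\qquad M_i+M_Pz_i\in\widetilde V_i\quad(i\in I).\tag{11}$$
Any solution $M=yX$ lies in $S(B,V^J)$. Hence $M_i+M_Pz_i=yx_i''$ for all $i\in I$, and (10) gives $M=0$.

**Step 3: move the repair to $Q$.** The system (11) has $d(k+|Q|)$ unknowns and the same number of equations. Let $V^*$ be the profile with $V_i^\perp$ on $[n]$ and $F^d$ on $P\cup Q$. Since
$$\langle w,\,M_I+M_PZ\rangle=\langle w,M_I\rangle+\langle wZ^\top,M_P\rangle,$$
the kernel of the transposed system is isomorphic to
$$\{W\in S(B^\perp,V^*):\ W_P=W_IZ^\top\}.\tag{12}$$
This description holds for every matrix $Z$. For our $Z$, the space (12) is zero.

The profile $V^*$ differs from $\widetilde V^\perp$ only on $P$. By (1),
$$\dim S(B^\perp,V^*)\le e+d|P|.$$
Also $d(e+d|P|+d\eta)\le6m^6\eta<|Q|$. So Lemma 3, applied to $B^\perp$, shows that restriction to $Q$ is injective on $\operatorname{Row}(B^\perp,V^*)$. There is therefore a $P\times Q$ matrix $Y$ with
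$$v_IZ^\top=v_QY^\top\qquad\text{for all }v\in\operatorname{Row}(B^\perp,V^*).$$

Replace $Z$ by the matrix that is zero on $[n]$ and equals $Y$ on $Q$. This does not change (12), so (11) stays nonsingular. It is now the system (9). ∎

### One matrix $Y$ for all tests

Fix a test $V$. The space
$$\{M\in B^d:\ M_i\in V_i\text{ for }i\in[n]\}$$
has dimension at least $d|Q|$. By Proposition 6, the map $M\mapsto M_Q+M_PY$ is injective on it for some $Y$. So its dimension is exactly $d|Q|$.

The determinant of this map is thus a nonzero polynomial $f_V(Y)$ over $K$. After padding with an identity block, it has the form in Lemma 5, with
$$\sigma=m|Q|,\qquad w=|P||Q|.$$

Take $\tau$ and $\beta$ from that lemma, and let $\nu=2^{2^{O(m)}}$ be an upper bound for $\beta^{w\tau}$. Since $q\ge p^\nu$, we may take $\omega$ to be a generator of $F$ over $\mathbb F_p$. Interpolate a matrix $Y(x)$ over $F[x]$, of degree less than $\tau$, through the $\tau$ points of the lemma.

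For every test, $f_V(Y(x))\in K[x]$ is nonzero and has degree less than $\sigma\tau$. Let $\xi$ have degree $\sigma\tau$ over $K$, and put
$$C=C(Y(\xi)).$$
With $Y=Y(\xi)$, the system (9) is nonsingular for every test. Hence $S(C,V)=0$ for every test.

It remains to check the dimension. The space $\{c\in B:c_Q+c_PY(\xi)=0\}$ has dimension at least $k$. Apply (9) to a height-one test that is zero at exactly $k$ coordinates. It shows that restriction to those coordinates is injective on this space. So $\dim C=k$, and $C$ is $m$-generic.

The total extension degree is
$$\sigma\tau\cdot sH(k+|Q|+2\eta)\le 2^{O(m)}k.$$
We also choose $c\ge|P|+|Q|$, so that $F$ contains enough evaluation points.

The required irreducible polynomials are found in deterministic polynomial time for fixed $p$ [Sh]. Everything else is polynomial evaluation and linear algebra. This proves Theorem D. ∎

## 6. Proofs of Theorems A and C

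In each application we take $q$ to be the least permitted power of $p$, so that $q=O_{m,p}(n)$.

**Proof of Theorem A.** Let $C$ be $\ell$-generic, with generator matrix $G$. Let $C_A$ be the subcode vanishing on $A$. It is naturally the annihilator of $G_A$. Given $A_1,\dots,A_\ell$, put
$$V_i=\Big\{v\in F^\ell:\ \sum_jv_j=0,\ \text{ and }v_j=0\text{ whenever }i\in A_j\Big\}.$$
This profile has at most $2^\ell$ types. The space $S(C,V)$ is the kernel of the summation map $\bigoplus_jC_{A_j}\to C$. Therefore
$$\dim\bigcap_jG_{A_j}=k-\sum_j\dim C_{A_j}+\dim S(C,V).$$

Each $C_{A_j}$ is the solution space of a profile of height one. So every dimension on the right takes its minimum possible value. The same holds for a generator matrix of indeterminates, because ranks cannot increase under specialization. Hence $C$ is MDS($\ell$). The dual $C^\perp$ is also $\ell$-generic, so it is MDS($\ell$) too. ∎

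**Proof of Theorem C.** Take an $(m+1)$-generic $[n+\rho,n]$ code $C$. It is MDS, so it has a systematic form
$$C=\{(c,\ cX_1,\dots,cX_m)\},$$
where $X_j$ has $a_j$ columns. Let $c^{(j)}$ be $c$ with its entries outside $R_j$ set to zero. Our code is
$$\{c:\ c^{(j)}X_j=0\text{ for all }j\}.$$

For an erasure pattern $E$, define a profile of height $m$ as follows.

- At $i\in E$, take the line spanned by $(\mathbf 1[i\in R_j])_j$.
- At $i\in[n]\setminus E$, take zero.
- At the coordinates belonging to $X_j$, take the hyperplane $v_j=0$.

There are at most $2^m+m\le2^{m+1}$ types. The space $S(C,V)$ is isomorphic to the space of words of our code that are supported on $E$. Every other code with this layout arises in the same way from other matrices $X_j'$. By genericity, if that code corrects $E$, then so does ours. ∎

To recover the model of [ML], in its notation, take the $gN$ repair sets with $\delta-1$ checks each, and the set $[n]$ with $h$ checks. Every linear code in that model has this layout. Our code has local distance at least $\delta$, because all square submatrices of $(X_1\cdots X_m)$ are nonsingular. Information availability is the correctability of one particular pattern, so our code has it whenever some code in the model does.

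## 7. Proof of Theorem B

Put $d=m-a$ and $k=n-b$. Let $v_1,\dots,v_m$ and $x_1,\dots,x_n$ be the generator columns of the column code and the row code. Their product corrects an erasure pattern exactly when the surviving tensors $v_j\otimes x_i$ span the whole $dk$-dimensional space.

Call $\mathcal B\subseteq[m]\times[n]$ a **base of width $k$** if its tensors form a basis when all entries of the $v_j$ and $x_i$ are indeterminates. For $h=0$, it suffices to find vectors for which every base is a basis. Theorem D will supply the row code. We first need one column code that works for all $n$ and $k$.

### Bases split into bounded pieces

Let $I_i=\{j:(j,i)\in\mathcal B\}$. In a base, $|I_i|\le d$, and empty columns play no role. Being a base depends only on the count vector
$$\mu=(\mu_I)_{1\le|I|\le d},\qquad\mu_I=\#\{i:I_i=I\}.$$
Define its width by $k(\mu)=\frac1d\sum_I|I|\mu_I$. Let $\Sigma$ be the set of count vectors of bases, over all lengths and widths. Block-diagonal choices of $X=(x_i)$ show that $\Sigma$ is closed under addition.

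We use the following theorem of Derksen–Makam and Ivanyos–Qiao–Subrahmanyam [DM, IQS].

> Let $\mathcal A$ be a linear space of $\sigma\times\sigma$ matrices over an infinite field. Suppose that $\dim\sum_{A\in\mathcal A}A\mathcal Z\ge\dim\mathcal Z$ for every subspace $\mathcal Z$. Then $\mathcal A\otimes\operatorname{Mat}_{t\times t}$ contains an invertible matrix for some $1\le t\le\sigma+1$.

**Lemma 7.** There is $k_0=2^{2^{O(m)}}$ such that every element of $\Sigma$ is a sum of elements of $\Sigma$ of width at most $k_0$.

*Proof.* Keep the $v_j$ indeterminate, and work over the algebraic closure $\Omega$ of the field they generate. Let $L_I$ be the span of the $v_j$ with $j\in I$. Form $\Gamma_X$ using $\mu_I$ copies of each $L_I$.

If $\mu\in\Sigma$, injectivity of some $\Gamma_X$ gives
$$\sum_I\mu_I\dim(L_I\cap U)\le k(\mu)\dim U\qquad\text{for all subspaces }U\subseteq\Omega^d.\tag{13}$$
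After multiplication by $d$, these inequalities have integer coefficients of absolute value at most $m^2$. Together with $\mu\ge0$, they define a polyhedral cone of dimension at most $2^m$. By Cramer's rule, this cone is generated by integer vectors whose widths are integers of size at most $2^{2^{O(m)}}$.

Let $\mu$ be one of these generators. The maps $\Gamma_X$ form a linear space of square matrices. Let $\mathcal Z$ be a subspace of their domain, and let $U$ be the span of all columns of its elements. Then
$$\sum_X\Gamma_X\mathcal Z=U\otimes\Omega^{k(\mu)},$$
while $\dim\mathcal Z$ is at most the left side of (13). So the quoted theorem applies.

Replacing the entries of $X$ by $t\times t$ matrices gives exactly the map $\Gamma$ for the count vector $t\mu$. Hence $t\mu\in\Sigma$ for some $1\le t\le dk(\mu)+1$. The cone is therefore generated by elements of $\Sigma$ of width at most some $k_1=2^{2^{O(m)}}$.

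Now let $\mu\in\Sigma$ be arbitrary. Apply Carathéodory's theorem and round the coefficients down. This gives
$$\mu=\mu_0+\gamma_1+\dots+\gamma_r,$$
where the $\gamma_j\in\Sigma$ have width at most $k_1$, and $\mu_0$ is a nonnegative integer vector of integer width at most $2^mk_1$.

Choose $X$ block diagonal. Use a zero block for $\mu_0$, and for each $\gamma_j$ use a block whose map $\Gamma$ is invertible. Then $\Gamma_X$ has corank $e=dk(\mu_0)$. By Lemma 4, changing at most $de$ columns makes it invertible.

The determinant is thus a nonzero polynomial of degree at most $d^2e$ in the changes to these columns. Keep only the variables of one of its monomials, and set the others to zero. This shows that changing at most $d^2e$ *entries* of $X$ suffices.

These entries meet the rows or columns of at most $2d^2e$ blocks. Merge those blocks with the block of $\mu_0$. The changed matrix is block diagonal for the coarser partition, so the merged count vector lies in $\Sigma$. Its width is at most $k(\mu_0)+2d^2ek_1=2^{2^{O(m)}}$. All other summands are among the $\gamma_j$. ∎

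### The case $h=0$

Put $\beta=mk_0+1$. Take $F$ large enough for Theorem D and of degree at least $\beta^{m^2}$ over $\mathbb F_p$. Let $\omega$ generate $F$ over $\mathbb F_p$. Give the $dm$ entries of $v_1,\dots,v_m$ the values $\omega^{\beta^j}$, for $0\le j<dm$.

The determinant of a base of width at most $k_0$ is a nonzero polynomial over $\mathbb F_p$, of degree less than $\beta$ in these entries. After the substitution it is still a nonzero polynomial in the $x_i$. By Lemma 7 and block-diagonal choices of $X$, the same holds for every base.

Let the row code be $m$-generic over $F$. For a base, the profile
$$V_i=\{v_j:j\in I_i\}^\perp$$
has at most $2^m$ types. We have just shown that its solution space is zero for some row code. It is therefore zero for ours. So every base is a basis, and the product is MR.

### Global parities

Apply the case $h=0$ with $m+d$ rows and $n+h$ columns, keeping $d$ and $k$ unchanged. The field has size
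$$O_{m,p}(n)^{2^{O(m)}\min(b+h,\;n-b)}.$$
For $t\in[h]$, let $j(t)\in[d]$ be congruent to $t$ modulo $d$. Our code consists of the arrays $(\Theta(v_j,x_i))_{j\le m,\,i\le n}$, where $\Theta$ ranges over the bilinear forms satisfying
$$\Theta(v_{m+j(t)},\,x_{n+t})=0\qquad(t\in[h]).\tag{14}$$
This is a code for $T_{m\times n}(a,b,h)$.

Suppose that some code for this topology corrects $E$. We must show that the surviving tensors, together with the $h$ tensors in (14), span the whole space. Every base is a basis for our vectors, so it suffices to prove this for indeterminate vectors.

For the code that corrects $E$, the surviving tensors span a space of codimension at most $h$. The same then holds for indeterminates. Choose an $h$-dimensional space $\mathcal Z$ of bilinear forms that contains their annihilator. We can define $\mathcal Z$ over the field generated by $v_1,\dots,v_m,x_1,\dots,x_n$.

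For $j\in[d]$, let $W_j\subseteq\mathcal Z^*$ consist of the functionals $\Theta\mapsto\Theta(v_{m+j},x)$, as $x$ varies. By symmetry of the indeterminates, the dimension of a sum of $i$ of these spaces depends only on $i$. Call it $r(i)$.

The function $r$ is concave by submodularity. Also $r(0)=0$, and $r(d)=h$ because $v_{m+1},\dots,v_{m+d}$ is a basis. The increments of $r$ are therefore $d$ nonincreasing nonnegative integers with sum $h$.

The numbers $h_j=\#\{t:j(t)=j\}$ form the most balanced partition of $h$ into $d$ parts. So $r(i)$ is at least the sum of any $i$ of them. By Rado's theorem on independent transversals, we can choose $h_j$ functionals from each $W_j$ that together form a basis of $\mathcal Z^*$.

Thus some choice of $x_{n+1},\dots,x_{n+h}$ leaves no nonzero solution of (14) in $\mathcal Z$. The same holds when these vectors are indeterminates. Hence our code corrects $E$. ∎
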